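\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{conventions}[subsection]{Notations and Conventions}
\newtheorem{example}[subsection]{Example}
\newtheorem{problem}[subsection]{Problem}
\newtheorem{blank}[subsection]{}
\newtheorem{anitem}[subsubsection]{}
\numberwithin{equation}{subsection}

\newcommand{\s}{\mathscr}
\newcommand{\bb}{\mathbb}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\RHom}{R\s Hom}
\newcommand{\spe}{\mathrm{sp}}

\begin{document}

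\title{FROBENIUS-TWISTED CORRESPONDENCES ON\\ ARTIN STACKS OVER FINITE FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Lefschetz trace formula for Artin stacks over finite fields from the Frobenius map to Frobenius-twisted correspondences. For a stack with affine diagonal, we show that the trace of a sufficiently twisted correspondence on compactly supported cohomology converges absolutely and equals the sum of its naive local terms. The twist that is needed depends neither on the sheaf nor on $\ell$. This proves, for all such stacks, the analogue of Fujiwara's theorem conjectured by Olsson.
\end{abstract}

\section{Introduction}

On a compact oriented manifold, the Lefschetz formula applies to correspondences as well as to maps. Over a finite field, Grothendieck's formula for the Frobenius map needs neither compactness nor smoothness. Deligne conjectured that the same is true for a correspondence, once it is composed with a high power of Frobenius. Pink \cite{Pin} proved this assuming resolution of singularities, and Fujiwara \cite{Fuj} proved it in general. Varshavsky \cite{Var} later gave an algebraic proof and a generalization. These results concern separated schemes.

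For Artin stacks, the case of Frobenius is due to Behrend \cite{Beh1,Beh2} for smooth stacks and to Sun \cite{Sun} in general. The cohomology is now unbounded, so the trace is an infinite series. Sun shows that it converges absolutely to the number of rational points, counted with automorphisms, and deduces that $L$-series are meromorphic. Olsson \cite{Ols} defined naive local terms for correspondences of stacks, conjectured the analogue of Fujiwara's theorem, and proved it for correspondences arising from group actions. Zheng \cite{Zhe} established the Lefschetz--Verdier formula for separated Deligne--Mumford stacks. Gaitsgory and Varshavsky \cite{GV} developed true local terms on Artin stacks and identified them with the naive ones for Frobenius.

Here we treat arbitrary correspondences on stacks with affine diagonal. This class contains the quotients of separated schemes by linear algebraic groups. We do not assume that the stack is a quotient, or that the correspondence is equivariant for any presentation.

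There are two technical issues. First, the proofs for Frobenius cut the stack into gerbes over separated schemes, and a correspondence need not preserve any such stratification. The strata that it does preserve are in general not separated, even after their connected stabilizers are removed, so there is no compactification on which to apply the Lefschetz--Verdier formula. We replace such a stratum by an affine scheme whose cohomology contains that of the stratum. The correspondence does not lift to one with proper first projection. It does lift to a cohomology class with compact support on a partial compactification, and we show that this suffices.

The second issue is convergence. The eigenvalues of Frobenius are controlled by weights, but those of a correspondence are not. We bound them at the level of chain complexes, using the cocharacter lattices of the maximal tori of the stabilizers.

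\begin{flushleft}
\textbf{Fixed point formula.}
\end{flushleft}

Let $c=(c_1,c_2):\s C_0\to\s X_0\times\s X_0$ be a morphism of Artin stacks of finite type over $\bb F_q$. We call $c$ \emph{admissible} if $c_1$ is proper with finite diagonal and $c_2$ is representable and quasi-finite. Put $c^{(n)}=(F^nc_1,c_2)$, where $F$ is the Frobenius endomorphism. A \emph{fixed point} of $c^{(n)}$ is a pair $(y,g)$, with $y\in\s C(\bb F)$ and $g:F^nc_1(y)\to c_2(y)$ an isomorphism. A morphism $u:c_{2!}(F^nc_1)^*K\to K$ induces an endomorphism $R\Gamma_c(u)$ of $R\Gamma_c(\s X,K)$, and maps $u_y:K_{F^nc_1(y)}\to K_{c_2(y)}$ on stalks; see (\ref{structures}).

\begin{theorem}\label{main}
Let $\s X_0$ be an Artin stack of finite type over $\bb F_q$ with affine diagonal, and let $c$ be an admissible correspondence on it. There is an integer $n_0$, depending only on $c$, such that the following hold for all $n\ge n_0$.

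(i) The fixed points of $c^{(n)}$ form finitely many isomorphism classes, and their automorphism groups are finite.

(ii) Let $\ell\nmid q$ be a prime, $\iota:\ol{\bb Q}_\ell\to\bb C$ an isomorphism, $K\in D^b_c(\s X,\ol{\bb Q}_\ell)$, and $u:c_{2!}(F^nc_1)^*K\to K$ any morphism. Then $\sum|\iota\lambda|^s<\infty$ for every $s>0$, where $\lambda$ runs over the eigenvalues of $R\Gamma_c(u)$ on all the $H^i_c(\s X,K)$, with multiplicity.

(iii) In the situation of (ii),
$$
\sum_{i\in\bb Z}(-1)^i\,\iota\Tr\big(R\Gamma_c(u),H^i_c(\s X,K)\big)
=\sum_{(y,g)}\frac{\iota\Tr(u_y\circ g^{-1},K_{c_2(y)})}{\#\Aut(y,g)},
$$
where $(y,g)$ runs over the isomorphism classes of fixed points of $c^{(n)}$.
\end{theorem}

No Weil structure on $K$ is required. For example, if $f$ is any proper endomorphism of $\s X_0$, then for large $n$ the number of fixed points of $F^nf$, counted with automorphisms, is the trace of $(F^nf)^*$ on $H^*_c(\s X,\ol{\bb Q}_\ell)$.

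By (\ref{devissage}), it is enough for $\s X_0$ to have a $c$-invariant stratification whose strata have affine diagonal. For the identity correspondence this just means that the stabilizers are affine, and (iii) is then the formula of (\cite{Sun}, 1.1). We do not settle Olsson's conjecture for the remaining stacks. In particular, stabilizers with an abelian part, which \cite{Sun} allows for Frobenius, are not covered; see (\ref{open}).

\begin{flushleft}
\textbf{Meromorphic continuation.}
\end{flushleft}

\begin{corollary}\label{mero}
In the setting of (\ref{main}), let $(K,\varphi)$ be a bounded Weil complex, and let $u:c_{2!}c_1^*K\to K$ commute with $\varphi$. Let $N_n$ be the right-hand side of (\ref{main}iii) for $u\circ c_{2!}c_1^*(\varphi^n)$. Then $\sum_{n\ge n_0}N_nt^n$ extends to a meromorphic function on $\bb C$. Its poles are simple, and they are inverses of Frobenius eigenvalues on $H^*_c(\s X,K)$.
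\end{corollary}

When $c$ and $u$ are the identity, this series differs by a polynomial from $t\frac{d}{dt}\log L(\s X_0,K_0,t)$.

\medskip

\textbf{Organization.} In \S2 we collect the formal properties of correspondences. In \S3 we adapt Varshavsky's contraction argument to classes with compact support. In \S4 we construct the affine scheme mentioned above, and in \S5 we use it to localize the trace when the stabilizers have rank zero. In \S6 we reduce to that case by removing maximal tori. Convergence is proved in \S7. In \S8 we compute the local terms and finish the proofs, and \S9 contains an example and the problem that remains.

\begin{conventions}\label{NC}
\begin{anitem}
We write $\bb F$ for an algebraic closure of $\bb F_q$ and $p$ for its characteristic. Dropping an index $_0$ means extending scalars to $\bb F$. We put $E=\ol{\bb Q}_\ell$ and identify it with $\bb C$ by $\iota$. For an ideal sheaf $I$, the notation $f^*I$ means the ideal generated by its inverse image. For an algebraic group $G$ over an algebraically closed field, $G^0$ is the reduced identity component, and the \emph{rank} of $G$ is the dimension of its maximal tori.
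\end{anitem}

\begin{anitem}
Unless a limit or an infinite torsor is being formed, stacks and schemes are of finite type and have separated diagonal. We use the six operations of \cite{LO} in their $\infty$-categorical form \cite{LZ,GV}. Functors are derived, and $\bb D$ is Verdier duality. If $f$ is proper with finite diagonal, there is a canonical isomorphism $f_!\simeq f_*$, compatible with composition and base change (\cite{Ols}, \S5; see also \cite{GV}, \S1). For the classifying stack of a finite group it is the norm map from coinvariants to invariants. It defines the pullback $f^*$ on compactly supported cohomology.
\end{anitem}

\begin{anitem}
An endomorphism of a complex in $D^-_c(E)$ is \emph{convergent} if its eigenvalues satisfy the condition in (\ref{main}ii). Its trace is then the alternating sum of its traces on cohomology. Convergence passes from two terms of an exact triangle to the third, and from the initial page of a spectral sequence to its abutment. Traces are additive in both cases (\cite{Sun}, \S4).
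\end{anitem}
\end{conventions}

\section{Correspondences}

In this section $c:\s C\to\s X\times\s X$ is an admissible correspondence over $\bb F$. If $c$ is defined over $\bb F_q$, its twists $c^{(n)}$ are admissible too.

\begin{blank}\label{structures}
The functor $\Phi=c_{2!}c_1^*$ is exact for the standard $t$-structure. A \emph{$c$-structure} on a complex $K$ is a morphism $u:\Phi K\to K$. We define $R\Gamma_c(u)$ to be the composite
$$
R\Gamma_c(\s X,K)\xrightarrow{c_1^*}R\Gamma_c(\s C,c_1^*K)=R\Gamma_c(\s X,\Phi K)\xrightarrow{u}R\Gamma_c(\s X,K),
$$
and write $\Tr(u)$ for its trace, if it is convergent. The stalk of $\Phi K$ at $x$ is the direct sum of the $K_{c_1(y)}$ over the points $y$ of the fiber $c_2^{-1}(x)$. Hence $u$ gives maps $u_y:K_{c_1(y)}\to K_{c_2(y)}$. If $K$ is a sheaf, these maps determine $u$.
\end{blank}

\begin{blank}\label{push}
Let $f:\s X'\to\s X$ and $h:\s C'\to\s C$ form a morphism of correspondences $c'\to c$, such that $\s C'\to\s C\times_{c_1,\s X}\s X'$ is proper with finite diagonal. Base change and adjunction give $c_1^*f_!\to h_!c_1'^*$. Therefore a $c'$-structure $u'$ on $K'$ has a direct image $f_!u'$, which is a $c$-structure on $f_!K'$, and $R\Gamma_c(f_!u')=R\Gamma_c(u')$.
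\end{blank}

\begin{blank}\label{devissage}
Since $\Phi$ is exact, a $c$-structure on $K$ induces one on each truncation and each cohomology sheaf of $K$. So it suffices to prove (\ref{main}) for sheaves.

A closed substack $i:\s Z\to\s X$ is \emph{invariant} if $c_2^{-1}(\s Z)\subset c_1^{-1}(\s Z)$ as sets. Let $j:\s U\to\s X$ be its complement. Then $c$ restricts to admissible correspondences $c_1^{-1}(\s U)\to\s U\times\s U$ and $c_2^{-1}(\s Z)_{\rm red}\to\s Z\times\s Z$, and every fixed point belongs to exactly one of them. A $c$-structure on a sheaf $K$ induces $c$-structures on $j_!j^*K$ and $i_*i^*K$, which are direct images from $\s U$ and $\s Z$. If $\s Z$ and $c$ are defined over $\bb F_q$, then $\s Z$ is also invariant under every $c^{(n)}$. So (\ref{main}) for $\s X_0$ follows from (\ref{main}) for $\s U_0$ and $\s Z_0$.
\end{blank}

\begin{blank}\label{point}
Suppose that all $\bb F$-points of $\s X$ are closed. This holds if the stabilizers have constant dimension, since the boundary of a residual gerbe has smaller dimension than the gerbe. Let $i_x:\s G_x\to\s X$ be the residual gerbe at $x$, and put $K|_x=i_{x*}i_x^*K$. Let $\Sigma(c)$ be the set of isomorphism classes of points $y\in\s C(\bb F)$ with $c_1(y)\simeq c_2(y)$.

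Let $y\in\Sigma(c)$ and $x=c_2(y)$. The substack $c_2^{-1}(\s G_x)$ is a finite disjoint union of closed substacks with one point each, so $c_2^!(K|_x)$ is a direct sum indexed by these points. Given a $c$-structure $u$, take the $y$-component of
$$
c_1^*K\longrightarrow c_2^!K\longrightarrow c_2^!(K|_x).
$$
Its target is supported on $\s G_y$, where $c_1^*K$ and $c_1^*(K|_x)$ agree. It therefore factors uniquely through $c_1^*(K|_x)$, and defines a $c$-structure $u|_y$ on $K|_x$. This is functorial in $(K,u)$, and it is the direct image of a structure for the correspondence $\s G_y\to\s G_x\times\s G_x$.
\end{blank}

\begin{lemma}\label{finite}
In the situation of (\ref{point}), assume that $c$ is defined over $\bb F_q$. Let $d$ bound the lengths of the geometric fibers of $c_2$, and let $q^n\ge2d$. Let $y\in\Sigma(c^{(n)})$, let $x=c_2(y)$, and let $I$ be the ideal of $\s G_x$. On the open substack $\s C^y$ obtained by removing the other points of $c_2^{-1}(\s G_x)$, we have
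$$
(F^nc_1)^*I\subset(c_2^*I)^2.
$$
The inverse image of $\s G_y$ in the stack of fixed points of $c^{(n)}$ is open and closed, and $\Sigma(c^{(n)})$ is finite.
\end{lemma}

\begin{proof}
Let $J$ be the ideal of $\s G_y$. The ideal $F^{n*}I$ is locally generated by $q^n$-th powers of functions vanishing on $\s G_{c_1(y)}$, so $(F^nc_1)^*I\subset J^{q^n}$. The $d$-th power of the nilradical of $c_2^{-1}(\s G_x)$ is zero, as one sees after the faithfully flat base change $\Spec\bb F\to\s G_x$. Thus $J^d\subset c_2^*I$ on $\s C^y$, which gives the inclusion.

On the stack of fixed points the two inverse images of $I$ coincide. Over $\s C^y$ this ideal is equal to its square, so by Nakayama's lemma it vanishes near its zero set. This proves openness, and finiteness follows by quasi-compactness.
\end{proof}

\section{Contracting correspondences}

In this section all schemes are separated over $\bb F$. The method is that of (\cite{Var}, \S2.1). We need it in a dual form, which applies to correspondences given by classes with compact support.

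\begin{blank}\label{pairing}
Let $b=(b_1,b_2):B\to Y\times Y$ be a morphism and $\Fix(b)=b^{-1}(\Delta)$. For $N,N'\in D^b_c(Y)$ put
$$
\s H_b(N,N')=\RHom(b_1^*N,b_2^!N')=b^!(\bb DN\boxtimes N')=\bb D(b_1^*N\otimes b_2^*\bb DN').
$$
Let $\delta_N\in H^0_\Delta(Y\times Y,N\boxtimes\bb DN)=\Hom(N,N)$ be the identity, and put
$$
\gamma(N)=b^*\delta_N\in H^0_{\Fix(b)}(B,b_1^*N\otimes b_2^*\bb DN).
$$

Suppose that $Y$ is proper; $B$ need not be. A class $w\in H^0_c(B,\s H_b(N,N))$ has an image in $H^0(Y\times Y,\bb DN\boxtimes N)$. By the K\"unneth formula and duality, this image is an endomorphism $W$ of $R\Gamma(Y,N)$, namely $\xi\mapsto b_{2!}(w\cup b_1^*\xi)$. In the same way $\delta_N$ gives the identity, and the duality pairing on $Y\times Y$ gives the trace of the composite (\cite{SGA5}, III). By adjunction,
\begin{equation}\label{trace-pairing}
\Tr(W)=\langle w,\gamma(N)\rangle .
\end{equation}
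\end{blank}

\begin{blank}\label{contracting}
Let $i:Z\to Y$ be a closed subscheme with ideal $I$. We say that $b$ is \emph{contracting near $Z$} if $b_1^*I\subset(b_2^*I)^2$. Then, by Nakayama's lemma, $\Fix_Z(b)=\Fix(b)\cap b_2^{-1}(Z)$ is an open and closed subscheme of $\Fix(b)$. We write $\gamma_Z(N)$ for the component of $\gamma(N)$ supported on it.
\end{blank}

\begin{lemma}\label{vanishing}
Let $b$ be contracting near $Z$, and let $N,L\in D^b_c(Y)$ with $i^*N=0$. For every $\xi\in H^0_\Delta(Y\times Y,N\boxtimes L)$, the component of $b^*\xi$ supported on $\Fix_Z(b)$ is zero.
\end{lemma}

\begin{proof}
After shrinking $B$ we have $\Fix(b)=\Fix_Z(b)$. Put $J=b_2^*I$. The correspondence extends to the deformations to the normal cones, $\Spec\s O_Y[z,I/z]$ and $\Spec\s O_B[z,J/z]$. Let $b^\circ:B^\circ\to Y^\circ\times Y^\circ$ be its fiber at $z=0$. Write $\spe$ for the nearby cycles at $z=0$ of the inverse image on $z\neq0$.

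By Verdier's theorem (\cite{Ver}; \cite{Var}, 1.4.2), $\spe$ does not change the $*$-restriction to the zero section. Nearby cycles commute with duality and with external products (\cite{Ill}, 4.2, 4.7). Hence $\spe$ does not change the $!$-restriction to the zero section either. As $\Fix(b)$ lies in the zero section of $B^\circ$, the map
$$
\spe:\Hom(E_{\Fix(b)},M)\longrightarrow\Hom(E_{\Fix(b)},\spe M)
$$
is bijective for every $M\in D^b_c(B)$.

Since $b_1^*I\subset J^2$, the map $b_1^\circ$ lands in the zero section $Z$. Therefore
$$
b^{\circ*}\spe(N\boxtimes L)=b^{\circ*}(\spe N\boxtimes\spe L)=0.
$$
The inverse image of $Z$ under $b_2^\circ$ is the zero section of $B^\circ$, so $\Fix(b^\circ)=\Fix(b)$ as sets. View $\xi$ as a morphism $E_\Delta\to N\boxtimes L$. It specializes to a morphism $E_{\Delta^\circ}\to\spe(N\boxtimes L)$, where $\Delta^\circ$ is the diagonal of $Y^\circ$. By naturality of the base change map, $\spe(b^*\xi)$ is the composite
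$$
E_{\Fix(b)}=b^{\circ*}E_{\Delta^\circ}\longrightarrow b^{\circ*}\spe(N\boxtimes L)\longrightarrow\spe\, b^*(N\boxtimes L).
$$
This is zero, and so $b^*\xi=0$.
\end{proof}

\begin{lemma}\label{restriction}
Let $b$ be contracting near $Z$, let $N\in D^b_c(Y)$, and put $N_Z=i_*i^*N$. There is a class
$$
\theta\in H^0_{\Fix_Z(b)}(B,b_1^*N\otimes b_2^*\bb DN_Z)
$$
whose images under $\bb DN_Z\to\bb DN$ and under $N\to N_Z$ are $\gamma_Z(N)$ and $\gamma_Z(N_Z)$ respectively.
\end{lemma}

\begin{proof}
Let $M$ be the homotopy fiber product of $N\boxtimes\bb DN$ and $N_Z\boxtimes\bb DN_Z$ over $N_Z\boxtimes\bb DN$. The classes $\delta_N$ and $\delta_{N_Z}$ have the same image in $H^0_\Delta(N_Z\boxtimes\bb DN)=\Hom(N,N_Z)$. Hence they come from a class $\xi\in H^0_\Delta(M)$. If $N'$ is the fiber of $N\to N_Z$, there is an exact triangle
$$
N\boxtimes\bb DN_Z\longrightarrow M\longrightarrow N'\boxtimes\bb DN'\longrightarrow .
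$$
Since $i^*N'=0$, the component of $b^*\xi$ on $\Fix_Z(b)$ dies in $b^*(N'\boxtimes\bb DN')$ by (\ref{vanishing}). Take for $\theta$ any lift of it to the first term.
\end{proof}

\section{Covers by affine schemes}

The stacks in this section are over $\bb F_q$, and we omit the index $_0$. Finite covers by schemes were constructed in \cite{EHKV,Ryd}. We need one that carries a group action.

\begin{lemma}\label{cover}
Let $\s X$ be a stack with quasi-finite separated diagonal. There are a scheme $Y$, a finite surjection $\pi:Y\to\s X$, and a finite group $\mathfrak S$ acting on $Y$ over $\s X$, transitively on each geometric fiber.
\end{lemma}

\begin{proof}
Choose a quasi-finite flat surjection $V\to\s X$ with $V$ affine (\cite{Sta}, 06MF), and let $d$ bound the lengths of its fibers. By Zariski's main theorem, $V$ is open in a finite $\s X$-stack; let $\s I$ be the ideal of its complement. Then $V^+=\Spec(\s O_{\s X}\oplus\s I)$ is finite over $\s X$. It is the union of the open subscheme $V$ and a closed section $\infty$.

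For a geometric point $x$ of $\s X$, the cycle $[V_x]+(d-\deg V_x)[\infty]$ on $V^+_x$ is effective of degree $d$. Let $Y$ be the set of points of the $d$-fold fiber power of $V^+$ that list this cycle, with multiplicities. It is constructible. Over a strictly henselian trait, $V$ is the disjoint union of a finite flat scheme and a scheme with empty special fiber, whose points specialize to $\infty$ in $V^+$. So the cycle is compatible with specialization, and $Y$ is closed.

Give $Y$ its reduced structure. The symmetric group on $d$ letters is transitive on its fibers. Since $V\to\s X$ is surjective, $Y$ is covered by the $d$ open substacks on which a given coordinate lies in $V$. Each of them is finite over $V$, so $Y$ is a scheme.
\end{proof}

For such a cover, and any base change of it, the unit $L\to(\pi_*\pi^*L)^{\mathfrak S}$ is an isomorphism, as one sees on stalks. By duality, so is the counit $(\pi_!\pi^!L)^{\mathfrak S}\to L$.

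\begin{blank}\label{cone}
Let $\s E$ be a coherent sheaf on a stack $\s X$, with a section $1_{\s E}$ such that $\s O\to\s E$ is locally split injective. Let
$$
\rho:\bb A(\s E)=\Spec\big(\Sym\s E/(1_{\s E}-1)\big)\longrightarrow\s X
$$
be the space of linear maps $\mu:\s E\to\s O$ with $\mu(1_{\s E})=1$. Its formation commutes with base change. Locally $\s E=\s O\oplus\s E'$ and $\bb A(\s E)=\Spec\Sym\s E'$. Homotheties then give an $\bb A^1$-homotopy over $\s X$ from the identity to the zero map. Hence $L\to\rho_*\rho^*L$ and $\rho_!\rho^!L\to L$ are isomorphisms.
\end{blank}

The next result plays the role of Jouanolou's device \cite{Jou}.

\begin{proposition}\label{model}
Let $\s X$ be a stack with affine diagonal whose stabilizers have rank zero. There are a sheaf $\s E$ as in (\ref{cone}) and a cover $\pi:Y\to\bb A(\s E)$ as in (\ref{cover}) such that $Y$ is an affine scheme.
\end{proposition}

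\begin{proof}
Let $U\to\s X$ be a presentation with $U$ affine. It is an affine morphism, so $U=\Spec\s A$ for a faithfully flat $\s O_{\s X}$-algebra $\s A$. This algebra is the filtered union of its coherent subsheaves $\s E$ containing $1$ (\cite{LMB}, 15.4). Each map $\s O\to\s E$ is universally injective with finitely presented cokernel, so it splits over every affine scheme. The stacks $\bb A(\s E)$ form an inverse system with affine transition maps. Its limit $\bb A(\s A)$ classifies the linear maps $\mu:\s A\to\s O$ with $\mu(1)=1$.

We first show that $\bb A(\s A)$ has finite stabilizers. A geometric point of it is a point $x$ of $\s X$ together with a linear form $\mu$ on $\s O(U_x)$ such that $\mu(1)=1$. If its stabilizer had positive dimension, it would contain an element $g$ of order $p$, since $\Aut(x)^0$ is unipotent. The group generated by $g$ acts freely on the affine scheme $U_x$. By Artin--Schreier theory there is a function $f$ with $gf=f+1$. This contradicts $\mu(gf)=\mu(f)$.

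The loci in the $\bb A(\s E)$ where the stabilizer has positive dimension are closed. Their inverse limit is empty, because a decreasing family of closed subgroups of $\Aut(x)$ is stationary. So this locus is empty for some $\s E_1$. Choose a cover $Y_1\to\bb A(\s E_1)$ by (\ref{cover}). Let $Y_{\s E}$, for $\s E\supset\s E_1$, and $Y_\infty$ be its base changes to $\bb A(\s E)$ and $\bb A(\s A)$.

The scheme $U\times_{\s X}Y_\infty$ is affine over $U$, hence affine. Its projection $h$ to $Y_\infty$ is affine, and the tautological $\mu$ splits $\s O\to h_*\s O$. So every quasi-coherent sheaf $M$ on $Y_\infty$ is a direct summand of $h_*h^*M$, and has no higher cohomology. By Serre's criterion $Y_\infty$ is affine. Therefore $Y_{\s E}$ is affine for large $\s E$ (\cite{Sta}, 01Z6).
\end{proof}

\begin{blank}\label{section}
Put $P=\rho\pi:Y\to\s X$. The counit $\epsilon:P_!P^!K\to K$ restricts to an isomorphism on the $\mathfrak S$-invariants. Let $s:K\to P_!P^!K$ be the resulting section. Its existence shows that $R\Gamma_c(\s X,K)$ is bounded whenever $K$ is.
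\end{blank}

\section{Trace formula for stabilizers of rank zero}

\begin{proposition}\label{rankzero}
Let $\s X_0$ be a stack with affine diagonal and stabilizers of rank zero, such that all $\bb F$-points of $\s X$ are closed. Let $c$ be an admissible correspondence on it. There is an $n_1$, depending only on $c$, such that for $n\ge n_1$ and every $c^{(n)}$-structure $u$ on a complex $K\in D^b_c(\s X)$,
$$
\Tr(u)=\sum_{y\in\Sigma(c^{(n)})}\Tr(u|_y).
$$
\end{proposition}

\begin{blank}\label{construction}
We begin with a construction over $\bb F_q$ that involves neither $n$ nor $K$. Take $\s E$ and $P:Y\to\s X$ from (\ref{model}). The stack $Y\times_{\s X,c_1}\s C$ is proper over $Y$ and has finite diagonal. Let $Q$ be a cover of it as in (\ref{cover}). Thus $Q$ is a scheme with a proper map $a_1:Q\to Y$ and a map $e:Q\to\s C$. Put $a_2=c_2e$ and
$$
B=Q\times_{a_2,\s X}Y.
$$
Let $t:B\to Q$ and $b_2:B\to Y$ be the projections, and let $b_1=a_1t$. With $\s E_Q=a_2^*\s E$, the map $t$ factors as
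$$
B\xrightarrow{\ \pi_Q\ }\bb A(\s E_Q)\xrightarrow{\ \rho_Q\ }Q.
$$

Choose a compactification $\ol Y$ of $Y$, with boundary $\partial$ and boundary ideal $I_\partial$. Choose a compactification $j:Q\to\ol Q$ whose boundary is a Cartier divisor, with ideal $J$, and such that $a_1$ extends to $\ol a_1:\ol Q\to\ol Y$. Since $a_1$ is proper, $\ol a_1^{-1}(Y)=Q$.

Let $\s E'\subset j_*\s E_Q$ be a coherent extension of $\s E_Q$, and put
$$
\ol{\s E}=\s O\cdot1_{\s E}+J^k\s E'\subset j_*\s E_Q.
$$
If $V\subset\ol Q$ is an affine open subset, then $V\cap Q$ is affine, so $\s O\to\s E_Q$ has a retraction over $V\cap Q$. For large $k$ this retraction carries $J^k\s E'$ into $\s O_V$. Using a finite affine cover, we can thus choose $k$ so that $\s O\to\ol{\s E}$ is locally split. We obtain $\ol\rho:\bb A(\ol{\s E})\to\ol Q$, which extends $\rho_Q$ and has the property in (\ref{cone}).

By Zariski's main theorem, $B$ is open in a finite $\bb A(\ol{\s E})$-scheme $B'$. Let $j_B:B\to\wt B$ be the closure of $B$ in $B'\times\ol Y$. Then $\wt B$ is proper over $\bb A(\ol{\s E})$, and the inverse image of $\bb A(\s E_Q)$ is $B$. The maps $t$, $b_1$, $b_2$ extend to
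$$
\wt t:\wt B\to\ol Q,\qquad \wt b_1=\ol a_1\wt t:\wt B\to\ol Y,\qquad \wt b_2:\wt B\to\ol Y,
$$
and $\wt b_1^{-1}(Y)=B$. Hence $\wt b_2^{-1}(\partial)\subset\wt b_1^{-1}(\partial)$ as sets, and $(\wt b_1^*I_\partial)^m\subset\wt b_2^*I_\partial$ for some $m$.

Choose $n_1$ such that $q^{n_1}\ge2m$ and (\ref{finite}) applies. For the rest of this section we fix $n\ge n_1$, pass to $\bb F$, and \emph{replace $c_1,a_1,b_1,\ol a_1,\wt b_1$ by their composites with $F^n$}. Then $\wt b$ is contracting near $\partial$. By (\ref{contracting}) and (\ref{finite}) we have a decomposition into open and closed parts
$$
\Fix(\wt b)=\Fix_\partial(\wt b)\ \sqcup\coprod_{y\in\Sigma(c)}\Fix_y,
$$
where $\Fix_y\subset B$ is the part lying over $\s G_y$. In particular each $\Fix_y$ is closed in $\wt B$.

The map $Q\to Y\times_{\s X,c_1}\s C$ is now a cover as in (\ref{cover}), followed by a base change of the relative Frobenius of $Y$ over $\s X$, which is finite and radicial. So for $N\in D^b_c(Y)$ the natural map
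$$
\eta:c_1^*P_!N\longrightarrow e_!a_1^*N
$$
has a left inverse $\nu$.
\end{blank}

\begin{blank}\label{classes}
For $N\in D^b_c(Y)$ let $\ol N$ be its extension by zero to $\ol Y$. Since $\wt b_1^*\ol N$ is the extension by zero of $b_1^*N$, we have $\s H_{\wt b}(\ol N,\ol{N'})=j_{B*}\s H_b(N,N')$. Put
$$
\mathbf H(N,N')=H^0_c\big(\wt B,j_{B*}\s H_b(N,N')\big)=H^0\big(\ol Q,\wt t_!\s H_{\wt b}(\ol N,\ol{N'})\big).
$$
By the projection formula, a class $w\in\mathbf H(N,N')$ defines a morphism $\ol a_1^*\ol N\to\wt t_!\wt b_2^!\ol{N'}$. Restrict it to $Q$, apply $a_{2!}$, and use $a_2t=Pb_2$. We get
$$
\alpha(w):a_{2!}a_1^*N\longrightarrow P_!b_{2!}b_2^!N'\longrightarrow P_!N'.
$$
Define $P_!w=\alpha(w)\circ c_{2!}\eta:\Phi P_!N\to P_!N'$. This is natural in $N$ and $N'$.

If $N=N'$, then $P_!w$ is a $c$-structure, and $R\Gamma_c(P_!w)$ is the endomorphism $W$ of $R\Gamma(\ol Y,\ol N)=R\Gamma_c(\s X,P_!N)$ attached to $w$ in (\ref{pairing}). Indeed, both maps first pull back to $R\Gamma(\ol Q,\ol a_1^*\ol N)=R\Gamma_c(Q,a_1^*N)$, then apply the morphism $\ol a_1^*\ol N\to\wt t_!\wt b_2^!\ol N$, and finally integrate along $\wt b_2$. The middle morphism is determined by its restriction to $Q$, because its source is extended by zero.
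\end{blank}

\begin{lemma}\label{localize}
For every $w\in\mathbf H(N,N)$ we have $\Tr(P_!w)=\sum_{y\in\Sigma(c)}\Tr((P_!w)|_y)$.
\end{lemma}

\begin{proof}
Let $\gamma_y(N)$ be the component of $\gamma(\ol N)$ supported on $\Fix_y$. The component on $\Fix_\partial(\wt b)$ vanishes by (\ref{vanishing}). So (\ref{trace-pairing}) gives
\begin{equation}\label{sum}
\Tr(P_!w)=\sum_{y\in\Sigma(c)}\langle w,\gamma_y(N)\rangle .
\end{equation}

Fix $y$, and put $x=c_2(y)$ and $Z=P^{-1}(\s G_x)$. Then $P_!N_Z=(P_!N)|_x$ by base change. The scheme $b_2^{-1}(Z)$ is the disjoint union of its parts over the points of $c_2^{-1}(\s G_x)$. Hence $\s H_b(N,N_Z)$ and $\s H_b(N_Z,N_Z)$ are direct sums indexed by these points, and so are $\mathbf H(N,N_Z)$ and $\mathbf H(N_Z,N_Z)$. The part over $y$ is mapped into $Z$ by $b_1$, so the two $y$-summands coincide.

Let $w'$ be the image of $w$ in $\mathbf H(N,N_Z)$, and let $w_y\in\mathbf H(N_Z,N_Z)$ be its $y$-component. This is the procedure of (\ref{point}), so by naturality $P_!w_y=(P_!w)|_y$. The summand containing $w_y$ is supported on the closure of the inverse image of $\s G_y$, which meets no $\Fix_{y'}$ with $y'\ne y$. Thus (\ref{sum}), applied to $w_y$, reads
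$$
\Tr((P_!w)|_y)=\langle w_y,\gamma_y(N_Z)\rangle .
$$

By (\ref{finite}), the restriction of $b$ to the inverse image of $\s C^y$ is contracting near $Z$, and its fixed locus over $Z$ is $\Fix_y$. Let $\theta$ be the class given by (\ref{restriction}). It is supported on $\Fix_y$, which is closed in $\wt B$, so it can be paired with $\mathbf H(N,N_Z)$. Only the $y$-summand contributes, and therefore
$$
\langle w,\gamma_y(N)\rangle=\langle w',\theta\rangle=\langle w_y,\gamma_y(N_Z)\rangle .
$$
Substituting in (\ref{sum}) proves the lemma.
\end{proof}

\begin{lemma}\label{lift}
Let $u$ be a $c$-structure on $K\in D^b_c(\s X)$, and put $M=P^!K$. There is a class $w\in\mathbf H(M,M)$ with $P_!w=s\circ u\circ\Phi(\epsilon)$.
\end{lemma}

\begin{proof}
Consider the composite
$$
v:a_{2!}a_1^*M=c_{2!}e_!a_1^*M\xrightarrow{\ \nu\ }\Phi P_!M\xrightarrow{\Phi(\epsilon)}\Phi K\xrightarrow{\ u\ }K .
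$$
It is an element of $H^0(Q,L)$, where $L=\RHom(a_1^*M,a_2^!K)$, and $t^!L=\s H_b(M,M)$. Let $j':\bb A(\s E_Q)\to\bb A(\ol{\s E})$ be the inclusion. Since $\wt B$ is proper over $\bb A(\ol{\s E})$,
$$
\mathbf H(M,M)=H^0\big(\ol Q,\ \ol\rho_!\,j'_*\,\pi_{Q!}\pi_Q^!\,\rho_Q^!L\big).
$$
The group $\mathfrak S$ acts on this space. By (\ref{cover}), base change and (\ref{cone}), the invariants are
$$
H^0(\ol Q,\ol\rho_!j'_*\rho_Q^!L)=H^0(\ol Q,\ol\rho_!\ol\rho^!j_*L)=H^0(\ol Q,j_*L)=H^0(Q,L).
$$
Let $w$ be the invariant class that corresponds to $v$. Its restriction to $Q$ is an invariant element of $H^0(Q,t_!t^!L)$ which the counit sends to $v$. Hence $\alpha(w):a_{2!}a_1^*M\to P_!P^!K$ lands in the $\mathfrak S$-invariants, and $\epsilon\circ\alpha(w)=v$. This means that $\alpha(w)=s\circ v$. We conclude because $\nu\eta$ is the identity.
\end{proof}

Now we prove (\ref{rankzero}).

\begin{proof}
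Take $w$ as in (\ref{lift}). As $\epsilon s$ is the identity, $(P_!M,P_!w)$ is the direct sum of $(K,u)$ and a complex with zero $c$-structure. So $\Tr(P_!w)=\Tr(u)$ and $\Tr((P_!w)|_y)=\Tr(u|_y)$. Apply (\ref{localize}).
\end{proof}

\section{The stack of maximal tori}

From now on $\s X_0$ and $c$ are as in (\ref{main}). Since $c_1$ has finite diagonal, $\s C_0$ has affine diagonal too.

\begin{blank}\label{facts}
Let $G$ be an affine group scheme of finite type over a noetherian scheme $S$. We use the following facts.

(a) The subgroups of multiplicative type of $G$ are parametrized by a separated $S$-scheme, locally of finite type (\cite{Rom}, Theorem 2).

(b) A homomorphism from a torus to $G$ has a kernel of multiplicative type, and its image is a closed subtorus (\cite{SGA3}, IX, 6.8).

(c) If $G$ is smooth, the rank of its fibers is lower semicontinuous. If the rank is constant, maximal tori exist \'etale locally, and they are parametrized by a smooth separated $S$-scheme of finite type with geometrically connected fibers (\cite{SGA3}, XII, 1.7, 1.10).

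(d) If $S$ is integral then, over a finite cover of a dense open subset, $G$ contains a torus that is maximal in every fiber. This follows by spreading out from the geometric generic point. In particular the rank is constructible.
\end{blank}

The stabilizers need not form a flat family, and they need not be reduced. We deal with this by the following form of a smoothening result of Raynaud (see \cite{Ana}, Appendice II).

\begin{lemma}\label{smooth}
Let $V$ be a complete discrete valuation ring with algebraically closed residue field. Let $G$ be an affine group scheme of finite type over $V$ whose two fibers have the same dimension. After a finite extension of $V$, there are a smooth affine group scheme $\wt G$ with connected fibers and a quasi-finite homomorphism $\wt G\to G$, which is an isomorphism onto $G^0_\eta$ on the generic fiber and an isogeny onto $G^0_s$ on the special fiber. Moreover, if $V'$ is a discrete valuation ring flat over $V$, every subtorus of $G_{V'}$ lifts to a subtorus of $\wt G_{V'}$.
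\end{lemma}

\begin{proof}
After a finite extension, the reduced identity component $G^0_\eta$ of the generic fiber is a smooth subgroup. Its closure $H$ is a flat closed subgroup of $G$. By the reduced fiber theorem \cite{BLR}, after a further finite extension the normalization $H'$ of $H$ has reduced special fiber.

The map $H'\to H$ is finite, and it is an isomorphism on generic fibers. So every $V$-morphism to $H$ from a normal scheme flat over $V$ lifts uniquely to $H'$. The powers of $H'$ over $V$ are normal, since they are flat with smooth generic fiber and reduced special fiber. Hence $H'$ is a group scheme, and it is smooth.

Let $\wt G$ be its identity component. It is the complement of a Cartier divisor in $H'$, so it is affine. Its special fiber is quasi-finite over $G_s$ and has the same dimension. Finally, a subtorus of $G_{V'}$ is normal and flat over $V$, and it lies in $H_{V'}$. It therefore lifts to $H'_{V'}$, and the lift lies in $\wt G_{V'}$.
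\end{proof}

\begin{blank}\label{strata}
For a geometric point $y$ of $\s C$, the map $\Aut(y)\to\Aut(c_1(y))$ has finite kernel, and $\Aut(y)\to\Aut(c_2(y))$ is injective with image of finite index. Thus $\dim\Aut(c_2(y))\le\dim\Aut(c_1(y))$, and the closed substacks where the stabilizer has dimension at least a given number are invariant. By (\ref{devissage}) we may assume that the stabilizers of $\s X$ have constant dimension.

Both maps then induce isogenies of identity components, so the ranks at $y$, $c_1(y)$ and $c_2(y)$ are equal. By (\ref{smooth}) and (\ref{facts}c,d), the loci where the rank is at most a given number are closed. They are invariant. So \emph{we may and do assume that the stabilizers have constant dimension and constant rank $r$.}

Let $f:\s X'_0\to\s X_0$ be the stack of pairs $(x,T)$, where $T\subset\Aut(x)$ is a subtorus of rank $r$. Define $\s C'_0\to\s C_0$ in the same way. Taking images of tori (\ref{facts}b) gives a correspondence $c':\s C'_0\to\s X'_0\times\s X'_0$ above $c$.
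\end{blank}

\begin{proposition}\label{tori}
(i) The map $f$ is representable, separated and of finite type, and it is bijective on isomorphism classes of geometric points.

(ii) The dimension $m$ of the fibers of $f$ is locally constant, and $f_!E=\s N[-2m]$ for a lisse sheaf $\s N$ of rank one.

(iii) For $i=1,2$, the map $\s C'\to\s C\times_{c_i,\s X}\s X'$ is finite, radicial and surjective.
\end{proposition}

\begin{proof}
(i) By (\ref{facts}a), $f$ is representable, separated and locally of finite type. The maximal tori of a stabilizer are conjugate. This gives the bijectivity and, together with (\ref{facts}d), the quasi-compactness.

(ii) Consider a point $\Spec V\to\s X$ with automorphism group $G$, and take $\wt G$ as in (\ref{smooth}). Let $\s T$ be the scheme of maximal tori of $\wt G$. It is smooth over $V$ with connected fibers. An isogeny of connected affine groups induces a bijection on maximal tori, so the map $\s T\to\s X'\times_{\s X}\Spec V$ is bijective on geometric points. It is proper by the valuative criterion, which need only be checked for traits passing through the generic point of $\s T$; for those it is the last assertion of (\ref{smooth}). So this map is a universal homeomorphism.

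It follows that $m$ does not change under specialization. It also follows that the specialization maps of $R^{2m}f_!(\bb Z/\ell^k)$ are isomorphisms of free modules of rank one. Hence $R^{2m}f_!E$ is lisse of rank one.

The other cohomology sheaves vanish. Indeed, up to a universal homeomorphism a fiber of $f$ is $G^0/N(T)$. Its cohomology is the space of Weyl group invariants in the cohomology of $G^0/T$, which is the regular representation. So the fiber is smooth and $E$-acyclic, and we conclude by Poincar\'e duality.

(iii) The map is representable, separated, of finite type and bijective on geometric points. We check that it is proper. Let $H\to G$ be the map of automorphism groups at a $V$-point of $\s C$. Let $T\subset G$ be a subtorus of rank $r$, and let $S_\eta\subset H_\eta$ be a torus isogenous to $T_\eta$ by this map. We must extend $S_\eta$ to a subtorus of $H$, possibly after extending $V$.

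The closure $S$ of $S_\eta$ is flat and quasi-finite over $T$. Apply (\ref{smooth}) to it. The fibers of $\wt S$ are smooth, connected and quasi-finite over tori, so they are tori, and $\wt S$ is a torus by (\ref{facts}c). The map $\wt S\to H$ is a closed immersion on the generic fiber, hence a closed immersion by (\ref{facts}b).
\end{proof}

By (iii), $c'$ is admissible, and $m$ takes the same value at $c_1(y)$ and $c_2(y)$. By (\ref{devissage}) we may assume that $m$ is constant.

\begin{blank}\label{rigid}
The tautological torus $T$ is a flat closed normal subgroup of the inertia stack of $\s X'_0$. Let $\varpi:\s X'_0\to\s X''_0$ be the rigidification along it (\cite{AOV}, Appendix A), and define $\s C''_0$ likewise from the torus $T_{\s C}$ on $\s C'_0$. The quotient of an affine scheme by a free action of a torus is affine, so $\s X''_0$ has affine diagonal. Its stabilizers are the groups $N(T)/T$, which have rank zero. Its $\bb F$-points correspond bijectively to those of $\s X$, and they are closed.

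The correspondence $c'$ descends to a correspondence $c''$ on $\s X''_0$. The map $T_{\s C}\to c_2'^*T$ is an isomorphism, so $\s C'=\s C''\times_{c''_2,\s X''}\s X'$. The map $T_{\s C}\to c_1'^*T$ is an isogeny, so $\s C'\to\s C''\times_{c''_1,\s X''}\s X'$ is a gerbe under a finite flat group. It follows by descent along $\varpi$ that $c''$ is admissible. Thus (\ref{rankzero}) applies to $c''$, and (\ref{push}) applies to $\varpi$. We identify $\Sigma(c''^{(n)})$ with $\Sigma(c^{(n)})$.

The cocharacter lattice of $T$ descends to an \'etale locally constant sheaf $\s L$ on $\s X''_0$. Let
$$
\phi:c_1''^*\s L_{\bb Q}\xrightarrow{\ \sim\ }c_2''^*\s L_{\bb Q}
$$
be the inverse of the map induced by the isogeny above. We identify $F^*\s L$ with $\s L$ by the $\bb F_q$-structure. Frobenius multiplies cocharacters by $q$, so the corresponding isomorphism for $c''^{(n)}$ is $q^{-n}\phi$.
\end{blank}

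\begin{proposition}\label{spectral}
To a $c^{(n)}$-structure $u$ on a sheaf $K$ one can attach a sheaf $K''$ on $\s X''$ and a $c''^{(n)}$-structure $u''$ on it, with the following property. If $K_j=K''\otimes\Sym^j\s L$ and $u_j=u''\otimes\Sym^j(q^{-n}\phi)$, there is a spectral sequence
$$
H^i_c(\s X'',K_j)\Longrightarrow H_c^{i-2j-2r-2m}(\s X,K)\qquad(j\ge0)
$$
compatible with $R\Gamma_c(u_j)$ and $R\Gamma_c(u)$. Moreover $(u|_y)_j=u_j|_y$ for all $y\in\Sigma(c^{(n)})$.
\end{proposition}

\begin{proof}
By (\ref{tori}iii), which remains true after twisting, both squares relating $c'^{(n)}$ to $c^{(n)}$ are Cartesian up to finite radicial surjections. Base change therefore gives an isomorphism $\psi:(F^nc_1)^*\s N\to c_2^*\s N$. It also allows us to pull back a $c^{(n)}$-structure $v$ along $f$, and $f_!f^*v=v\otimes\psi$ by the projection formula. Let $K'=f^*(K\otimes\s N^{-1})$ and $u'=f^*(u\otimes\psi^{-1})$. Then $f_!K'=K[-2m]$ and $f_!u'=u$.

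Since $T$ is connected, $K'=\varpi^*K''$ for a sheaf $K''$. After trivializing the Tate twist, the nonzero cohomology sheaves of $\varpi_!K'$ are the $K_j$, in degree $-2r-2j$. They inherit structures from $\varpi_!u'$. Let $u''$ be the one on $K_j$ for $j=0$.

We identify the others on stalks. For an isogeny $\beta:T_1\to T_2$ of tori, the map $(B\beta)^*:H^*_c(BT_2)\to H^*_c(BT_1)$ is semilinear over the isomorphism $H^*(BT_2)\to H^*(BT_1)$. The module $H^*_c(BT)$ is the graded dual of the symmetric algebra $H^*(BT)$ on the characters. So in degree $-2r-2j$ the map $(B\beta)^*$ is $\Sym^j(\beta_*^{-1})$ times its value in degree $-2r$. Hence the structure on $K_j$ is $u_j$.

The spectral sequence is that of Leray for $\varpi$. The last assertion holds because every step commutes with restriction to the inverse images of $\s G_x$ and $\s G_y$.
\end{proof}

\section{Convergence}

The local system $\s L$ may have infinite monodromy, because $\s X''$ need not be normal. We therefore work on its frame bundle. In the next statement we write $\s X$ and $c$ for $\s X''$ and $c''$.

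\begin{proposition}\label{bound}
There is a real number $A\ge1$, depending only on $c$, $\s L$ and $\phi$, with the following property. For every $n\ge0$ and every $c^{(n)}$-structure $u$ on a sheaf $K$, there is a constant $C$ such that for all $j\ge0$ the space $H^*_c(\s X,K\otimes\Sym^j\s L)$ has total dimension at most $C(j+1)^r$, and the eigenvalues of $R\Gamma_c(u\otimes\Sym^j\phi)$ on it have absolute value at most $CA^j$.
\end{proposition}

\begin{proof}
Let $\Gamma=GL_r(\bb Q)$, regarded as a discrete group, and let $\widehat{\s X}_0\to\s X_0$ be the $\Gamma$-torsor of frames of $\s L_{\bb Q}$. The isomorphism $\phi$ lifts $c$ to a $\Gamma$-equivariant correspondence $\widehat c$ on $\widehat{\s X}_0$, with both squares Cartesian. Choose a quasi-compact open substack $\Omega_0\subset\widehat{\s X}_0$ that maps onto $\s X_0$. The translates $\gamma\Omega$ cover $\widehat{\s X}$, and the image of any quasi-compact stack meets only finitely many of them.

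Let $\s P$ be the poset of finite nonempty subsets $\sigma\subset\Gamma$ such that $\Omega_\sigma=\bigcap_{\gamma\in\sigma}\gamma\Omega$ is nonempty. The group $\Gamma$ acts on $\s P$ with finite stabilizers and finitely many orbits. Let $\sigma_1,\dots,\sigma_k$ represent the orbits. For $\tau\in\s P$, let $S(\tau)$ be the finite set of $\gamma$ such that $\gamma\Omega$ meets $\widehat c_2(\widehat c_1^{-1}\Omega_\tau)$. Since $\Omega$ is defined over $\bb F_q$, twisting $c$ does not change $S(\tau)$. Put
$$
\Xi=\{\gamma\in\Gamma:\ \gamma\sigma_a\cap S(\sigma_b)\ne\emptyset\text{ for some }a,b\}.
$$
This is a finite set. Let $A\ge1$ bound the operator norms of $\gamma^{\pm1}$ on $\bb C^r$ for all $\gamma\in\Xi$.

Now let $K$ and $u$ be given. The complexes $R\Gamma_c(\Omega_\tau,K)$ have finite-dimensional total cohomology by (\ref{section}), and they form a $\Gamma$-equivariant diagram on $\s P^{\rm op}$. Equivariant diagrams of vector spaces are the representations of a finite category in which every endomorphism is invertible. In characteristic zero these have finite projective resolutions. So our diagram is represented by a bounded complex of finitely generated projectives. Such a complex has the form
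$$
\Pi(\tau)=\bigoplus_{\sigma\supset\tau}\Pi_\sigma,
$$
where the $\Pi_\sigma$ are finite-dimensional graded spaces, permuted by $\Gamma$. Its colimit $\Pi=\bigoplus_\sigma\Pi_\sigma$ is a bounded complex of finitely generated projective $E[\Gamma]$-modules.

By Mayer--Vietoris, for a finite set $S\subset\Gamma$ the subcomplex $\Pi_S=\bigoplus_{\sigma\cap S\ne\emptyset}\Pi_\sigma$ computes $R\Gamma_c(\bigcup_{\gamma\in S}\gamma\Omega,K)$, naturally in $S$. Likewise, by descent from $\widehat{\s X}$,
$$
R\Gamma_c(\s X,K\otimes\Sym^j\s L)=\Pi\otimes_{E[\Gamma]}\Sym^j(E^r).
$$

Pullback along $F^n\widehat c_1$, followed by $u$, gives a morphism of equivariant diagrams
$$
R\Gamma_c(\Omega_\tau,K)\longrightarrow R\Gamma_c\Big(\bigcup_{\gamma\in S(\tau)}\gamma\Omega,K\Big).
$$
By projectivity it is represented by a chain map of diagrams $\Pi(\tau)\to\Pi_{S(\tau)}$. Passing to the colimit, we get an $E[\Gamma]$-linear endomorphism $U$ of $\Pi$ with $U(\Pi_\tau)\subset\Pi_{S(\tau)}$. In frames, $\phi$ is the identity. So $R\Gamma_c(u\otimes\Sym^j\phi)$ is represented by $U\otimes1$, for every $j$.

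Put $M=\bigoplus_a\Pi_{\sigma_a}$. Averaging over the stabilizers of the $\sigma_a$ exhibits $\Pi$ as a direct summand of the free module $E[\Gamma]\otimes M$. Extend $U$ by zero on the complementary summand. Its matrix entries are then supported in $\Xi$, because $\Xi$ is stable under left multiplication as needed: if $\gamma\sigma_a$ meets $S(\sigma_b)$, so does $\gamma'\gamma\gamma''\sigma_a$ whenever $\gamma'$ fixes $\sigma_b$ and $\gamma''$ fixes $\sigma_a$. Hence the eigenvalues that we want are among those of an operator
$$
\sum_{\gamma\in\Xi}U_\gamma\otimes\Sym^j(\gamma^{\pm1})\quad\text{on}\quad M\otimes\Sym^j(E^r),
$$
with endomorphisms $U_\gamma$ of $M$ that do not depend on $j$. This space has dimension at most $(j+1)^r\dim M$. For the natural Hermitian norms, the operator has norm at most $A^j\sum_\gamma\|U_\gamma\|$.
\end{proof}

We return to the notation of \S6.

\begin{corollary}\label{convergence}
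Suppose that $q^n>A$, and let $u$ be a $c^{(n)}$-structure on a sheaf. Then $R\Gamma_c(u)$ is convergent, and $\Tr(u)=\sum_{j\ge0}\Tr(u_j)$.
\end{corollary}

\begin{proof}
By (\ref{bound}), the sum of $|\lambda|^s$ over all eigenvalues of all the $R\Gamma_c(u_j)$ is at most
$$
C^{1+s}\sum_{j\ge0}(j+1)^r(Aq^{-n})^{js},
$$
which is finite. Now use the spectral sequence (\ref{spectral}).
\end{proof}

\section{Local terms}

We keep the assumptions made in \S6. Let $(y,g)$ be a fixed point of $c^{(n)}$ with $n\ge1$, and put $G=\Aut(c_2(y))$ and $H=\Aut(y)$. The map $c_2$ identifies $H^0$ with $G^0$. Let $\sigma_g$ be the isogeny
$$
G^0\simeq H^0\xrightarrow{F^nc_1}\Aut(F^nc_1(y))^0\xrightarrow{\ g\ }G^0.
$$
It factors through Frobenius, so its differential is zero, and its group of fixed points $(G^0)^{\sigma_g}$ is finite. Fujiwara's theorem applies to each such group. The point of the next lemma is that the bound on $n$ is the same for all of them.

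\begin{lemma}\label{groups}
There is an $n_2$, depending only on $c$, such that for $n\ge n_2$ and every fixed point $(y,g)$ of $c^{(n)}$,
$$
\Tr(\sigma_g^*,R\Gamma_c(G^0,E))=\#(G^0)^{\sigma_g}.
$$
\end{lemma}

\begin{proof}
Choose affine $\bb F_q$-schemes $U$ and $U'$ with surjections $U\to\s X_0$ and $U'\to U\times_{\s X_0}\s C_0\times_{\s X_0}U$. Let $\mathbf G\to U$ and $\mathbf H\to U'$ be the automorphism group schemes, and let $\beta_1,\beta_2:\mathbf H\to\mathbf G$ be the induced maps. The map $\mathbf H\to\mathbf G\times_UU'$ defined by $\beta_1$ is finite, since $c_1$ has finite diagonal.

Embed $\mathbf G$ as an open subscheme of a projective $U$-scheme $\ol{\mathbf G}$, with boundary $\partial$ defined by an ideal $I$. Let $\ol{\mathbf H}$ be the scheme-theoretic image of $\mathbf H$ in $\ol{\mathbf G}\times_UU'\times_U\ol{\mathbf G}$. By finiteness, $\ol\beta_2^{-1}(\partial)\subset\ol\beta_1^{-1}(\partial)$ as sets. So $(\ol\beta_1^*I)^k\subset\ol\beta_2^*I$ for some $k$. Choose $n_2\ge1$ with $q^{n_2}\ge2k$.

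Given $(y,g)$, lift $c_1(y)$ to a point $z\in U(\bb F)$. Using $g$, the triple $(z,y,F^nz)$ is a point of the fiber product, and we lift it to $z'\in U'(\bb F)$. Let $\ol G$ and $\ol H$ be the closures of $G^0$ and $H^0$ in the fibers of $\ol{\mathbf G}$ over $F^nz$ and of $\ol{\mathbf H}$ over $z'$. Then $(F^n\ol\beta_1,\ol\beta_2):\ol H\to\ol G\times\ol G$ compactifies $(\sigma_g,\mathrm{id})$, and it is contracting near the boundary. It is also contracting near each fixed point in $G^0$, in a neighborhood of that point, because $d\sigma_g=0$. By the Lefschetz--Verdier formula and (\cite{Var}, 2.1.3), the boundary contributes $0$ to the trace, and each fixed point in $G^0$ contributes $1$.
\end{proof}

The following computation extends the treatment of classifying stacks in \cite{Beh2,Sun,Ols}.

\begin{lemma}\label{local}
Suppose that $n\ge n_2$ and $q^n>A$. Let $u$ be a $c^{(n)}$-structure on a sheaf $K$, and let $y\in\Sigma(c^{(n)})$. The fixed points over $y$ form finitely many isomorphism classes and have finite automorphism groups. Moreover
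$$
\Tr(u|_y)=\sum_{(y,g)}\frac{\Tr(u_y\circ g^{-1},K_{c_2(y)})}{\#\Aut(y,g)},
$$
where the sum is over these classes.
\end{lemma}

\begin{proof}
Let $\Theta$ be the variety of isomorphisms $g:F^nc_1(y)\to c_2(y)$. It is a torsor under $G$. The fixed points over $y$ form the quotient groupoid of $\Theta$ by $H$, where $h$ acts by $g\mapsto c_2(h)\,g\,F^nc_1(h)^{-1}$. The stabilizer of $g$ in $H^0$ is $(G^0)^{\sigma_g}$, which is finite. So the $H^0$-orbits are open, and they are the connected components of $\Theta$. This proves the finiteness, and shows that the right-hand side equals
\begin{equation}\label{geometric}
\frac{1}{\#\pi_0(H)}\sum_{g\in\pi_0(\Theta)}\frac{\Tr(u_yg^{-1})}{\#(G^0)^{\sigma_g}} .
\end{equation}

For the left-hand side we may replace $G$ and $H$ by their reduced subgroups, and work with the correspondence $BH\to BG\times BG$. Fix $g_0\in\Theta$. Let $h:BG^0\to BG$ and $h':BH^0\to BH$ be the natural finite \'etale covers. On compactly supported cohomology, $h'_!h'^*$ is multiplication by $\#\pi_0(H)$. Inserting this in the definition (\ref{structures}) gives
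$$
R\Gamma_c(u|_y)=\frac1{\#\pi_0(H)}\ h_!\circ\big(u_yg_0^{-1}\otimes(B\sigma_{g_0})^*\big)\circ h^*,
$$
where the middle map acts on $K_{c_2(y)}\otimes R\Gamma_c(BG^0,E)$. On this complex, $h^*h_!$ is the sum of the deck transformations $k^{-1}\otimes(B\,\mathrm{Ad}\,k)^*$ for $k\in\pi_0(G)$. We have $\mathrm{Ad}\,k\circ\sigma_{g_0}=\sigma_{kg_0}$. So in each degree $i$, the trace of $R\Gamma_c(u|_y)$ is
\begin{equation}\label{cohomological}
\frac1{\#\pi_0(H)}\sum_{g\in\pi_0(\Theta)}\Tr(u_yg^{-1})\,\Tr\big((B\sigma_g)^*,H^i_c(BG^0,E)\big).
\end{equation}

The correspondence $(B\sigma_g,\mathrm{id})$ on $BG^0$ maps to $c^{(n)}$. By (\ref{push}), $(B\sigma_g)^*$ is $R\Gamma_c$ of a $c^{(n)}$-structure on a sheaf on $\s X$. It is therefore convergent, by (\ref{convergence}).

Now apply (\ref{push}) to $a:\Spec\bb F\to BG^0$, with the trivial correspondence on the source. The cohomology sheaves of $a_!E$ are constant with fibers $H^k_c(G^0,E)$, and the induced structure on them is $\sigma_g^*$. On $R\Gamma_c(BG^0,a_!E)=E$ we get the identity. By additivity and (\ref{groups}),
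$$
1=\Tr\big((B\sigma_g)^*,R\Gamma_c(BG^0,E)\big)\cdot\#(G^0)^{\sigma_g}.
$$
Hence the alternating sum over $i$ of (\ref{cohomological}) is (\ref{geometric}).
\end{proof}

Now we prove (\ref{main}).

\begin{proof}
By (\ref{devissage}) and \S6, we may assume that $K$ is a sheaf and that the dimension and rank of the stabilizers, as well as $m$, are constant. These reductions use finitely many strata, which depend only on $c$. Choose $n_0$ so that (\ref{finite}) holds for $c$, (\ref{rankzero}) holds for $c''$, $n_0\ge n_2$, and $q^{n_0}>A$. None of these conditions involves $\ell$, $\iota$, $K$ or $u$.

Let $n\ge n_0$. Part (i) follows from (\ref{finite}) and (\ref{local}), and part (ii) is (\ref{convergence}). For (iii), apply (\ref{convergence}) to $u$ and to each $u|_y$, and apply (\ref{rankzero}) to each $u_j$. Since $\Sigma(c^{(n)})$ is finite and $u_j|_y=(u|_y)_j$, we get
$$
\Tr(u)=\sum_j\Tr(u_j)=\sum_j\sum_y\Tr(u_j|_y)=\sum_y\sum_j\Tr((u|_y)_j)=\sum_y\Tr(u|_y).
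$$
By (\ref{local}), this is the sum of the naive local terms.
\end{proof}

Finally we prove (\ref{mero}).

\begin{proof}
The endomorphism $R\Gamma_c(u)$ commutes with Frobenius. Triangularize the two simultaneously on each $H^i_c(\s X,K)$, and let $(\mu,\lambda)$ run over the pairs of diagonal entries. By (\ref{main}) we have $\sum|\mu\lambda^{n_0}|<\infty$ and $N_n=\sum(-1)^i\mu\lambda^n$ for $n\ge n_0$. By (\ref{main}ii) for the identity correspondence, the numbers $\lambda$ tend to $0$. Therefore, near $t=0$,
$$
\sum_{n\ge n_0}N_nt^n=\sum(-1)^i\,\frac{\mu\lambda^{n_0}t^{n_0}}{1-\lambda t}.
$$
On any bounded set, the right-hand side converges uniformly once finitely many terms are removed.
\end{proof}

\section{An example and a problem}

\begin{example}
Let $\s X_0=B\bb G_m^r$, let $\beta$ be an integer matrix with nonzero determinant, and let $c=(B\beta,\mathrm{id})$. Take $K=E$ with its natural structure, and put $M=q^n\beta$. Up to sign conventions for duals, the correspondence $c^{(n)}$ acts on $H_c^{-2r-2j}$ as $|\det M|^{-1}\Sym^j(M^{-1})$. The trace is convergent exactly when all eigenvalues of $M$ have absolute value greater than $1$. In that case it equals
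$$
|\det M|^{-1}\det(1-M^{-1})^{-1}=|\det(M-1)|^{-1}.
$$
There is one fixed point, with automorphism group $\ker(M-1)$, in agreement with (\ref{main}). Taking $\beta\in GL_2(\bb Z)$ with a very small eigenvalue shows that $n_0$ must depend on $c$. It also shows that the twist is needed for convergence, even when $c$ is the graph of an automorphism.
\end{example}

\begin{problem}\label{open}
Does (\ref{main}) hold without the assumption on the diagonal?

We used that assumption to construct the affine cover in (\ref{model}) and the stack of maximal tori in \S6. Stabilizers with an abelian part present a further difficulty. The lattice $\s L$ would be replaced by a Tate module, whose monodromy is $\ell$-adic and not discrete, so the norm estimate (\ref{bound}) has no evident analogue. We do not know how to prove (\ref{main}ii) for such stacks.
\end{problem}

\begin{thebibliography}{EHKV}

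\bibitem[AOV]{AOV} D. Abramovich, M. Olsson, A. Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier 58 (2008), 1057--1091.

\bibitem[Ana]{Ana} S. Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc. Math. France 33 (1973), 5--79.

\bibitem[Beh1]{Beh1} K. Behrend, \emph{The Lefschetz trace formula for algebraic stacks}, Invent. Math. 112 (1993), 127--149.

\bibitem[Beh2]{Beh2} K. Behrend, \emph{Derived $\ell$-adic categories for algebraic stacks}, Mem. Amer. Math. Soc. 163 (2003), no. 774.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. 119 (1995), 361--398.

\bibitem[EHKV]{EHKV} D. Edidin, B. Hassett, A. Kresch, A. Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. 123 (2001), 761--777.

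\bibitem[Fuj]{Fuj} K. Fujiwara, \emph{Rigid geometry, Lefschetz--Verdier trace formula and Deligne's conjecture}, Invent. Math. 127 (1997), 489--533.

\bibitem[GV]{GV} D. Gaitsgory, Y. Varshavsky, \emph{Local terms for the categorical trace}, arXiv:2012.14257.

\bibitem[Ill]{Ill} L. Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994), 9--57.

\bibitem[Jou]{Jou} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. 341, Springer, 1973, 293--316.

\bibitem[LO]{LO} Y. Laszlo, M. Olsson, \emph{The six operations for sheaves on Artin stacks I, II}, Publ. Math. IH\'ES 107 (2008), 109--168 and 169--210.

\bibitem[LMB]{LMB} G. Laumon, L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[LZ]{LZ} Y. Liu, W. Zheng, \emph{Enhanced six operations and base change theorem for higher Artin stacks}, arXiv:1211.5948.

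\bibitem[Ols]{Ols} M. Olsson, \emph{Fujiwara's theorem for equivariant correspondences}, J. Algebraic Geom. 24 (2015), 401--497.

\bibitem[Pin]{Pin} R. Pink, \emph{On the calculation of local terms in the Lefschetz--Verdier trace formula and its application to a conjecture of Deligne}, Ann. of Math. 135 (1992), 483--525.

\bibitem[Rom]{Rom} M. Romagny, \emph{Fixed point stacks under groups of multiplicative type}, arXiv:2101.02450.

\bibitem[Ryd]{Ryd} D. Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra 422 (2015), 105--147.

\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Math. 152, Springer, 1970.

\bibitem[SGA5]{SGA5} A. Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$}, Lecture Notes in Math. 589, Springer, 1977.

\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks Project}.

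\bibitem[Sun]{Sun} S. Sun, \emph{$L$-series of Artin stacks over finite fields}, Algebra Number Theory 6 (2012), 47--122.

\bibitem[Var]{Var} Y. Varshavsky, \emph{Lefschetz--Verdier trace formula and a generalization of a theorem of Fujiwara}, Geom. Funct. Anal. 17 (2007), 271--319.

\bibitem[Ver]{Ver} J.-L. Verdier, \emph{Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee}, Ast\'erisque 101--102 (1983), 332--364.

\bibitem[Zhe]{Zhe} W. Zheng, \emph{Six operations and Lefschetz--Verdier formula for Deligne--Mumford stacks}, arXiv:1006.3810.

\end{thebibliography}

\end{document}
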